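\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\begin{document}

\title{A short proof of the Russo--Viens criterion\\ for zero power variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a centered Gaussian process whose increments over intervals of length $r$ have variance $\delta^2(r)$, with $\delta^2$ increasing and concave. The criterion of Russo and Viens says that, for an odd integer $m\geq3$, the signed $m$th variation of $X$ vanishes if and only if $\delta(r)=o(r^{1/(2m)})$. We give a short proof, in which necessity follows from the inequality $(x-y)^3\leq x^3-y^3$ for $x\geq y\geq0$ and a reflection. The proof closes a gap in the original argument, and it gives the equivalence for every real $m>1$.

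Russo and Viens also state a sufficient condition for Volterra integrals of martingales. We show by an example that this statement is false, and we prove it when the volatility of the martingale is independent of its driving Brownian motion.
\end{abstract}

\textbf{MSC Classification 2020}: 60G15; 60G17; 60G44; 60H05.

\section{Introduction}

This note gives an elementary proof of the sharp condition under which a Gaussian process with homogeneous increments has zero odd power variation. We first recall where the question comes from and where its difficulty lies.

\subsection{Historical background}

The cubic variation of a process $X$ is the limit of $\eps^{-1}\int(X(s+\eps)-X(s))^3ds$ as $\eps\to0$. Errami and Russo \cite{ER} identified it as the source of the correction term in the It\^o formula for symmetric integrals. For fractional Brownian motion with Hurst index $H$, Gradinaru, Nourdin, Russo and Vallois \cite{GNRV} showed that it vanishes exactly when $H>1/6$.

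Russo and Viens \cite{RV09,RV14} found that self-similarity plays no role in this threshold. Their criterion \cite[Theorem 6]{RV09} applies to any centered Gaussian process with homogeneous increments whose squared canonical metric $\delta^2$ is increasing and concave. For odd $m\geq3$, it characterizes zero $m$th variation by the condition $\delta(r)=o(r^{1/(2m)})$.

\subsection{Specific motivations}

Concavity makes disjoint increments negatively correlated. This helps with sufficiency, but it makes necessity hard: one has to show that the negative correlations do not cancel the positive contribution of overlapping increments. In both \cite{RV09} and \cite{RV14}, necessity is written out for $m=3$ only. The argument in \cite{RV09} seeks a lower bound in the first Wiener chaos, where the cancellation does in fact occur (Remark \ref{gap}).

We use the third chaos instead, whatever the value of $m$. There the negative part is bounded by a telescoping expression, and the rest has a sign that can be read off by symmetry.

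\subsection{Summary of results}

\begin{itemize}
\item {}[\textbf{Homogeneous Gaussian case:} Theorem \ref{main}]. We prove both directions of \cite[Theorem 6]{RV09} under the original hypotheses.

\begin{itemize}
\item The proof works for all real $m>1$. It therefore also replaces the separate argument for real powers in \cite[Theorem 10]{RV09}, removes the smoothness condition (S) assumed there, and supplies the converse.
\end{itemize}

\item {}[\textbf{Non-Gaussian case:} Theorem \ref{mart} and Proposition \ref{counter}]. The martingale statement \cite[Theorem 12]{RV09} cannot be proved at its stated strength, because it fails for $m=3$.

\begin{itemize}
\item We give a counterexample, and a short proof of the statement under an added independence assumption. The proof of Theorem \ref{main} uses neither.
\end{itemize}
\end{itemize}

We do not revisit the non-homogeneous Gaussian theorem or the It\^o formula of \cite{RV09}.

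\subsection{Relation with other work}

Our proof of sufficiency discards the negative correlations. This idea comes from the revised version \cite{RV14}, where it is applied to odd integers $m$. Expanding the variance in Hermite polynomials is classical, see Breuer and Major \cite{BM}. Marcus and Rosen \cite{MR} used this expansion to estimate the variance of \emph{even} functions of the increments when $\delta^2$ is concave. Only even powers of the correlation appear in their setting, so nothing can cancel. What we add is the lower bound for the signed cube of the correlation, in Steps 2 and 3 of the proof of Theorem \ref{main}.

The counterexample is a fractional martingale in the sense of \cite{HNS}. It relies on the skewness created by a rough volatility that is correlated with the driving noise, an effect well known in mathematical finance \cite{ALV,F}.

Section \ref{DEF} fixes the notation, Section \ref{GAUSS} proves the criterion, and Section \ref{NGC} deals with martingales. Numbered statements and steps of Russo and Viens always refer to \cite{RV09}.

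\section{Definitions\label{DEF}}

Processes are indexed by $[0,T]$ and jointly measurable, and monotonicity is meant in the wide sense. For real $m>1$, put $F(x)=|x|^m\,\mathrm{sgn}(x)$, $\Delta X_s=X(s+\eps)-X(s)$ and
\[
[X,m]_\eps=\frac1\eps\int_0^{T-\eps}F(\Delta X_s)\,ds .
\]
As in \cite[Section 2]{RV09}, $X$ has \emph{zero odd $m$th variation} if $[X,m]_\eps\to0$ in $L^2(\Omega)$ as $\eps\to0$.

In \cite{RV09} the integral runs up to $T$, so that $X$ has to be prolonged past $T$. The extra piece has $L^2$ norm at most $\sup_{T-\eps\leq s\leq T}\|\Delta X_s\|_{2m}^m$. All the processes below are continuous in $L^{2m}(\Omega)$, and this bound tends to $0$ for any prolongation that stays so. The two conventions are thus equivalent.

The \emph{canonical metric} of $X$ is $\delta(s,t)=\|X(t)-X(s)\|_2$. The increments are \emph{homogeneous} if it has the form $\delta(|t-s|)$. In that case
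\begin{equation}
\delta(0+)=0. \label{zero}
\end{equation}
Indeed $X-X(0)\in L^2([0,T]\times\Omega)$ whenever $\delta$ is bounded, as it will be here, and so $(T-\eps)\delta^2(\eps)=\E\int_0^{T-\eps}(\Delta X_s)^2ds\to0$ by the continuity of translations in $L^2$.

Finally, $N$ is a standard normal variable and $\mu_p=\E|N|^p$.

\section{Gaussian case\label{GAUSS}}

We use one textbook fact \cite[Section 1.1]{N}. The monic Hermite polynomials $H_k$ form an orthogonal basis for the law of $N$, and if $Y,Z$ are jointly Gaussian standard variables with correlation $\rho$, then $\E[H_j(Y)H_k(Z)]=\mathbf{1}_{j=k}\,k!\,\rho^k$.

\begin{lemma}\label{herm}
For such $Y,Z$,
\[
\E[F(Y)F(Z)]=\sum_{k\ \mathrm{odd}}c_k\rho^k ,
\]
where the $c_k\geq0$ depend only on $m$, $\sum c_k=\mu_{2m}$, and $c_3>0$.
\end{lemma}

\begin{proof}
Expanding the odd function $F$ in the Hermite basis gives the formula, with $c_k=(\E[F(N)H_k(N)])^2/k!$. Taking $\rho=1$ gives the sum. Since $H_3(x)=x^3-3x$, we have $\E[F(N)H_3(N)]=\mu_{m+3}-3\mu_{m+1}=(m-1)\mu_{m+1}>0$.
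\end{proof}

\begin{theorem}\label{main}
Let $m>1$ be real. Suppose that $X$ is centered Gaussian with homogeneous increments, and that $\delta^2$ is increasing and concave on $[0,T]$. Then $X$ has zero odd $m$th variation if and only if $\delta(r)=o(r^{1/(2m)})$ as $r\to0$.
\end{theorem}

\begin{proof}
\emph{Step 0: setup.} Write $v=\delta^2$. We may assume $v>0$ on $(0,T]$, since otherwise $v\equiv0$. Fix $0<\eps\leq T/4$ and put
\[
L=T-\eps,\qquad w(r)=L-r,\qquad a(r)=v(r+\eps)-v(r),\qquad b(r)=v(\eps-r)-v(r).
\]
The functions $w$ and $a$ are non-negative and decreasing on $[0,L]$. The covariance of $\Delta X_s$ and $\Delta X_{s+r}$ is $\theta(r)/2$, where
\begin{equation}
\theta(r)=v(r+\eps)+v(|r-\eps|)-2v(r)=
\begin{cases}
a(r)+b(r), & 0\leq r\leq\eps,\\
a(r)-a(r-\eps), & \eps\leq r\leq L.
\end{cases}
\label{theta}
\end{equation}
Their correlation is $\rho(r)=\theta(r)/(2v(\eps))$, and Lemma \ref{herm} gives
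\begin{equation}
\E\big[[X,m]_\eps^2\big]=\frac{2v(\eps)^m}{\eps^2}\sum_{k\ \mathrm{odd}}c_k\int_0^Lw\rho^k\,dr. \label{var}
\end{equation}
Every term is non-negative, because $2\,k!\int_0^Lw\rho^kdr$ is the second moment of $\int_0^LH_k(\Delta X_s/\delta(\eps))\,ds$.

\step{Step 1: sufficient condition.} We have $\rho\leq1$ on $[0,\eps]$ and, by (\ref{theta}), $\rho\leq0$ on $[\eps,L]$. So (\ref{var}) is at most $2T\mu_{2m}\,v(\eps)^m/\eps$, which tends to $0$ if $\delta(r)=o(r^{1/(2m)})$.

For the converse we bound the term $k=3$ from below.

\step{Step 2: off-diagonal.} If $x\geq y\geq0$, then $(x-y)^3\leq x^3-y^3$. Hence $\theta(r)^3\geq a(r)^3-a(r-\eps)^3$ on $[\eps,L]$. Since also $w(r)\leq w(r-\eps)$, the integral telescopes:
\[
\int_\eps^Lw\theta^3\,dr\geq\int_\eps^Lwa^3\,dr-\int_0^{L-\eps}wa^3\,dr\geq-\int_0^\eps wa^3\,dr .
\]

\step{Step 3: diagonal.} Adding the integral over $[0,\eps]$, where $\theta=a+b$, we get
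\[
\int_0^Lw\theta^3\,dr\geq\int_0^\eps w\,(3a^2b+b^3+3ab^2)\,dr .
\]
The function $b$ is non-negative on $[0,\eps/2]$ and satisfies $b(\eps-r)=-b(r)$, while $wa^2$ and $w$ are decreasing. Pairing $r$ with $\eps-r$ therefore shows that $wa^2b$ and $wb^3$ have non-negative integrals.

For the last term, let $D=v(2\eps)-v(\eps)$. On $[0,\eps]$ we have $w\geq T/2$ and $a\geq a(\eps)=D$. Also $|b(r)|\geq|\eps-2r|\,D/\eps$, since by concavity every chord of $v$ within $[0,\eps]$ has slope at least $D/\eps$. Thus
\[
\int_0^Lw\theta^3\,dr\geq\frac{3T}{2}D^3\int_0^\eps\Big(1-\frac{2r}{\eps}\Big)^2dr=\frac T2\,\eps D^3 .
\]

\step{Step 4: necessary condition.} Keeping only $k=3$ in (\ref{var}), we obtain
\begin{equation}
\E\big[[X,m]_\eps^2\big]\geq\frac{c_3T}{8\eps}\Big(v(\eps)^{m/3-1}\big(v(2\eps)-v(\eps)\big)\Big)^3. \label{lower}
\end{equation}
Suppose that the left side tends to $0$, and let $u=v^{m/3}$. Since $v(\eps)\leq v(2\eps)\leq2v(\eps)$, the mean value theorem and (\ref{lower}) give $u(2\eps)-u(\eps)=o(\eps^{1/3})$. By (\ref{zero}),
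\[
u(r)=\sum_{j\geq1}\big(u(2^{1-j}r)-u(2^{-j}r)\big)\leq o(r^{1/3})\sum_{j\geq1}2^{-j/3}=o(r^{1/3}).
\]
This says that $\delta(r)=o(r^{1/(2m)})$.
\end{proof}

\begin{remark}\label{gap}
\normalfont
The term $k=1$ cannot give necessity. For $m=3$ it is the quantity called $J_1$ in \cite{RV09}. Since $\int_0^L\Delta X_s\,ds=\int_0^\eps(X(L+s)-X(s))\,ds$, it is at most $9\delta^4(\eps)\delta^2(T)$, which tends to $0$ for every $\delta$. The lower bound on $J_1$ in the proof of \cite[Theorem 6]{RV09} arises because Steps 4.3 and 4.4 there assign different values to the same integral $\int_0^\eps a(r)\,dr$.
\end{remark}

\section{Non-Gaussian case\label{NGC}}

Let $m\geq3$ be an odd integer and let $X(t)=\int_0^TG(t,u)\,dM(u)$, with $G$ deterministic and $M$ a square-integrable martingale. Given a function $\Gamma\geq0$, let $\tilde G(t,u)=\Gamma(u)G(t,u)$ and $Z(t)=\int_0^T\tilde G(t,u)\,dW(u)$, where $W$ is a Brownian motion. Write $\delta_Z$ for the canonical metric of $Z$, $\delta(r)=\sup_s\delta_Z(s,s+r)$, and $\Delta G_s=G(s+\eps,\cdot)-G(s,\cdot)$. According to \cite[Theorem 12]{RV09}, the following conditions imply that $X$ has zero $m$th variation.

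\begin{description}
\item[(A)] $\E\big[d[M](u_1)\cdots d[M](u_m)\big]\leq\Gamma^2(u_1)\cdots\Gamma^2(u_m)\,du_1\cdots du_m$.

\item[(B)] $\delta(r)=o(r^{1/(2m)})$.

\item[(C)] $\displaystyle\iint_{s\leq t-2\eps}\int_0^T|\Delta\tilde G_s(u)\,\Delta\tilde G_t(u)|\,du\,ds\,dt\leq c\,\eps\,\delta^2(2\eps)$ for small $\eps$.

\item[(D)] Either $Z$ is as in Theorem \ref{main}, or $\partial_s\partial_t\delta_Z^2$ is a measure off the diagonal whose total variation on $\{s\leq t-\eps\}$ is $O(\eps^{-(m-1)/m})$.
\end{description}

\subsection{Independent volatility}

\begin{theorem}\label{mart}
Let $M(t)=\int_0^t\sigma_u\,dW(u)$, with $\sigma$ independent of $W$. If \emph{(A)}, \emph{(B)} and \emph{(C)} hold, then $X$ has zero $m$th variation.
\end{theorem}

\begin{proof}
Given $\sigma$, the increments $\Delta X_s$ are centered Gaussian with covariance $q(s,t)=\int_0^T\Delta G_s\,\Delta G_t\,d[M]$. By Lemma \ref{herm} and $|\rho|^k\leq|\rho|$,
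\[
\big|\E[(\Delta X_s)^m(\Delta X_t)^m\mid\sigma]\big|\leq\mu_{2m}\,|q(s,t)|\,\big(q(s,s)\,q(t,t)\big)^{(m-1)/2}.
\]
The right side is a product of $m$ integrals against $d[M]$. By (A), its expectation is at most $\mu_{2m}\,\delta^{2m-2}(\eps)\int_0^T|\Delta\tilde G_s\,\Delta\tilde G_t|\,du$. We bound the last integral by $\delta^2(\eps)$ when $|t-s|<2\eps$, and use (C) elsewhere. This gives
\[
\E\big[[X,m]_\eps^2\big]\leq\mu_{2m}\,\eps^{-1}\delta^{2m-2}(\eps)\big(4T\delta^2(\eps)+2c\,\delta^2(2\eps)\big),
\]
which tends to $0$ by (B).
\end{proof}

\subsection{Correlated volatility}

The independence assumption cannot simply be dropped. Step 0 of the proof of \cite[Theorem 12]{RV09} applies the It\^o isometry to terms such as $\int Y\,d[Y]$, with $Y$ a martingale. This overlooks the correlation between $dM$ and later values of $d[M]$, which the next example exploits. We set $x_+^\alpha=0$ for $x\leq0$.

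\begin{proposition}\label{counter}
For $0<\eta\leq1/12$, let $\alpha=\eta-1/3$, $\gamma=-4\eta$, and
\[
G(t,u)=(t-u)_+^\alpha,\qquad\sigma_t=1+\int_0^t(t-u)^\gamma dW(u),\qquad M(t)=\int_0^t\sigma_u\,dW(u).
\]
Then \emph{(A)--(D)} hold with $m=3$. However, if $\eta$ is small enough, then $\E\big[[X,3]_\eps\big]\to-\infty$, so $X$ does not have zero cubic variation.
\end{proposition}

\begin{proof}
\emph{Step 0: setup.} We have $\Delta G_s(u)=\eps^\alpha\varphi((u-s)/\eps)$, where $\varphi(y)=(1-y)_+^\alpha-(-y)_+^\alpha$. Let $\Phi(y)$ equal $|y|^{-5/4}$ for $y<-1$, $|y|^{-1/3}$ on $(-1,0)$, $(1-y)^{-1/3}$ on $(0,1)$, and $0$ for $y>1$. Then $\Phi\in L^1\cap L^2$, and $|\varphi|\leq\Phi$ a.e.\ for all $\eta\in[0,1/12]$.

\step{Step 1: the hypotheses.} The Gaussian process $\sigma$ has bounded moments, so by H\"older's inequality (A) holds with the constant $\Gamma=\sup_t\|\sigma_t\|_6$. Next,
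\[
\frac{\Gamma^2r^{2\alpha+1}}{2\alpha+1}\leq\delta^2(r)\leq\Gamma^2\|\varphi\|_2^2\,r^{2\alpha+1},
\]
and $2\alpha+1>1/3$, which gives (B). The left side of (C) is at most
\[
\Gamma^2\int_0^T\Big(\int|\Delta G_s(u)|\,ds\Big)^2du\leq\Gamma^2T\|\varphi\|_1^2\,\eps^{2\alpha+2},
\]
which gives (C). For $s<t$ we have $\E[Z(s)Z(t)]=\Gamma^2\int_0^s(t-s+x)^\alpha x^\alpha dx$. Therefore
\begin{align*}
|\partial_s\partial_t\delta_Z^2|&=2\Gamma^2\Big|\alpha t^{\alpha-1}s^\alpha-\alpha(\alpha-1)\int_0^s(t-s+x)^{\alpha-2}x^\alpha dx\Big|\\
&\leq\mathrm{const}\cdot\big(t^{\alpha-1}s^\alpha+(t-s)^{2\alpha-1}\big).
\end{align*}
The integral of this over $\{s\leq t-\eps\}$ is $O(\eps^{2\alpha})$, and $2\alpha>-2/3$, which gives (D).

\step{Step 2: third moments.} Let $f\in L^2[0,T]$ and $Y_t=\int_0^tf\,dM$. By the Burkholder--Davis--Gundy inequality, $\sup_t|Y_t|$ has moments of all orders. It\^o's formula then gives $\E[Y_T^3]=3\int_0^Tf(t)^2\,\E[Y_t\sigma_t^2]\,dt$. Applied to the martingale $u\mapsto\E[\sigma_t\mid\mathcal F_u]$, where $\mathcal F$ is the filtration of $W$, it also gives
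\[
\sigma_t^2=\E[\sigma_t^2]+2\int_0^t(t-u)^\gamma\,\E[\sigma_t\mid\mathcal F_u]\,dW(u).
\]
Put $R(u,t)=\E[\sigma_u\sigma_t]$. This function is continuous, and $R(t,t)\geq1$. By the It\^o isometry,
\[
\E[Y_T^3]=6\iint_{0<u<t<T}f(t)^2f(u)\,(t-u)^\gamma R(u,t)\,du\,dt .
\]

\step{Step 3: scaling.} Take $f=\Delta G_s$ and substitute $t=s+\eps x$, $u=s+\eps y$. Since $3\alpha+\gamma+1=-\eta$,
\[
\eps^\eta\,\E\big[[X,3]_\eps\big]=6\int_0^{T-\eps}\!ds\iint_{-s/\eps<y<x<1}\varphi(x)^2\varphi(y)(x-y)^\gamma R(s+\eps y,s+\eps x)\,dy\,dx .
\]
For all $\eta\in[0,1/12]$ and $y<x$,
\begin{equation}
\varphi(x)^2|\varphi(y)|(x-y)^\gamma\leq\Phi(x)^2\Phi(y)\big(1+(x-y)^{-1/3}\mathbf 1_{x-y<1}\big). \label{dom}
\end{equation}
The right side is integrable, by the Cauchy--Schwarz inequality in $y$. Dominated convergence yields
\[
\lim_{\eps\to0}\eps^\eta\,\E\big[[X,3]_\eps\big]=6K(\eta)\int_0^TR(s,s)\,ds,\qquad
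K(\eta)=\iint_{y<x}\varphi(x)^2\varphi(y)(x-y)^\gamma\,dy\,dx .
\]

\step{Step 4: conclusion.} By (\ref{dom}), $K$ is continuous on $[0,1/12]$. At $\eta=0$ we have $\gamma=0$, and for every $x<1$,
\[
\int_{-\infty}^x\varphi(y)\,dy=\tfrac32\big((-x)_+^{2/3}-(1-x)^{2/3}\big)<0 .
\]
Hence $K(0)<0$. So $K(\eta)<0$ for all small $\eta>0$, and for those $\eta$ we get $\E\big[[X,3]_\eps\big]\to-\infty$.
\end{proof}

\end{document}
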